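# Noise in the two-dimensional sandpile: A proof that the power spectrum exponent is 8/5

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuntz and Sethna proposed that the high-frequency power spectrum of avalanche noise falls as $\omega^{-1/\sigma\nu z}$, where avalanche size grows with duration as $S\sim T^{1/\sigma\nu z}$. Their argument assumes that distant parts of an avalanche add incoherently, and their only exact calculation is in mean field theory. We prove both the assumption and the exponent relation in a model with non-mean-field exponents: the Bak–Tang–Wiesenfeld sandpile on the square lattice, driven at its boundary and updated in parallel. Coherence between topplings decays exponentially beyond the length $\omega^{-4/5}$. The spectrum lies between two constant multiples of $\langle S\rangle\omega^{-8/5}$ throughout the scaling range, grows linearly with avalanche size, and has a well-defined asymptotic amplitude. The same exponent holds for waves started in the bulk, although their size exponent is different.

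## I. Introduction

Slowly driven magnets, superconductors and sandpiles respond through avalanches. The sizes have a distribution $S^{-\tau}$, the durations scale as $T\sim S^{\sigma\nu z}$, and the activity within the avalanches has a power spectrum $\omega^{-\alpha}$. Kuntz and Sethna [1] argued that $\alpha=1/\sigma\nu z$ for a large class of models with $\tau<2$.

This relation does not follow from scaling alone. It rests on the hypothesis that only nearby events contribute coherently at a given frequency. Reference [1] tested this numerically for random-field Ising models and left the sandpile case open. Laurson, Alava and Zapperi [2] later measured $\alpha=1.59\pm0.05$ in the two-dimensional sandpile of Bak, Tang and Wiesenfeld [3]. To our knowledge, the relation has not been proved in any model with non-mean-field exponents.

Here we prove it for boundary avalanches and for waves in that sandpile, with $\alpha=8/5$. No scaling form is assumed. The inputs are published theorems on uniform spanning trees, stated in section III A. Earlier work is discussed in section V.

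## II. The models

The pile occupies $\Lambda=\{1,\dots,L\}^2$. Each site on the rim is joined to a sink by one edge for each missing neighbor, giving $4L$ sink edges. A site with at least four grains topples by sending one grain along each edge. All unstable sites topple together in one time step. We use the steady state, which is uniform on the recurrent configurations [4].

In the *boundary-driven* model, a grain enters along a uniformly chosen sink edge $e$. If $V(t)$ sites topple at time $t$, the size is $S=\sum_tV(t)$ and the energy spectrum is

$$
E(\omega)=\Big\langle\Big|\sum_tV(t)e^{i\omega t}\Big|^2\Big\rangle. \tag{1}
$$

As in Ref. [1], the drive is slow, and cross terms between avalanches are not included.

In the *wave* model, a grain is added at a bulk site $o$. That site topples once and is held while the others relax in parallel. This is one wave, and waves are repeated until $o$ is stable [5]. Each wave counts as a separate pulse. We treat this model in section IV.

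Both models map onto spanning trees [5–8]. We recall a version of the map that preserves toppling times. If one grain enters a recurrent configuration along every sink edge, every site topples exactly once [4]. Do this in two stages: send in the grain along $e$ and relax, then send in the others and relax.

Suppose a site becomes unstable on receiving $k$ grains at once. Its preceding height has $k$ possible values. Use that value to select one of the $k$ delivering edges, by a fixed rule. The selected edges form a spanning tree $\mathcal T$ rooted at the sink.

Call the tree path from $x$ to the sink the *route* of $x$, and let $h(x)$ be its length. The route ends in $e$ exactly when $x$ topples in the first stage, and $h(x)$ is the toppling time within the stage. The tree therefore determines all the times, and with them the heights. Recurrent configurations and spanning trees are equally numerous [4,6], so the map is a bijection and $\mathcal T$ is uniform.

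The avalanche is thus the set $W_e$ of sites whose routes end in $e$, and its Fourier amplitude is $F_e=\sum_{x\in W_e}e^{i\omega h(x)}$. The law of $\mathcal T$ does not depend on $e$, so we use one tree for all $e$. Write $x\sim y$ if $x$ and $y$ lie in the same $W_e$, and let $S(x)$ be the size of the set containing $x$. These sets partition $\Lambda$, so $\langle S\rangle=L/4$ and

$$
E(\omega)=\frac1{4L}\sum_e\mathbb E|F_e|^2=\frac1{4L}\sum_{x,y}\Phi(x,y),\qquad
\Phi(x,y)=\mathbb E\big[e^{i\omega(h(x)-h(y))};\,x\sim y\big]. \tag{2}
$$

Table I lists the exponents. Boundary avalanches and waves are compact and have dynamic exponent $5/4$, so $1/\sigma\nu z=8/5$ [7,9].

| | $\tau$ | $(3-\tau)/\sigma\nu z$ | $1/\sigma\nu z$ | $\alpha$, proved here |
|---|---|---|---|---|
| Boundary avalanches | 3/2 | 12/5 | 8/5 | 8/5 |
| Waves | 1 | 16/5 | 8/5 | 8/5 |

*Table I. The two exponent relations compared in Ref. [1], and the exact result.*

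## III. Deriving the exponent

The letters $c,C$ denote positive constants that may change between lines. We write $X\asymp Y$ for $cY\le X\le CY$. Spatial distances use the maximum norm, and $Q(z,r)$ is the square of half-width $r$ about $z$.

Put $\xi=\omega^{-4/5}$. We shall prove that there are constants $\omega_0,K,\mathcal P_0\in(0,\infty)$ such that, for $0<\omega\le\omega_0$,

$$
|\Phi(x,y)|\le Ce^{-c|x-y|/\xi}\qquad\text{for all }L,x,y, \tag{3}
$$

$$
E(\omega)\asymp\langle S\rangle\,\omega^{-8/5}\qquad\text{for }L\ge K\xi, \tag{4}
$$

$$
E(\omega\mid s\le S\le Ks)\asymp s\,\omega^{-8/5}\qquad\text{for }K\xi^2\le s\le L^2/K. \tag{5}
$$

In addition, the spectrum per toppling has a thermodynamic limit, and

$$
\lim_{\omega\to0}\ \omega^{8/5}\lim_{L\to\infty}\frac{E(\omega)}{\langle S\rangle}=\mathcal P_0. \tag{6}
$$

The idea is that local changes of the tree can shift the time at which activity crosses a region of size $\xi$ by an amount of order $1/\omega$. Along a long path, these shifts destroy coherence and give the upper bounds. In dead ends of the tree, they produce independent noise and give the lower bounds.

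### A. The geometry of the spanning tree

We use the following standard facts [10].

- Conditioning a uniform spanning tree on some edges gives the uniform spanning tree of the graph with those edges contracted or deleted.
- A route is a loop-erased random walk.
- The trees on large boxes converge locally to a tree on $\mathbb Z^2$ with one end.
- The edges absent from that tree form a dual tree on the faces, with the same law.

Let $d$ be distance along the tree on $\mathbb Z^2$, and let $B(t)$ be the tree ball of radius $t$ about the origin. Barlow and Masson [11] (see also Theorem 2.1 of Ref. [12]) proved that, for $r,\lambda\ge1$,

$$
\begin{aligned}
\mathbb P\big(Q(0,r)\not\subset B(\lambda r^{5/4})\big)&\le C\lambda^{-1/5},\\
\mathbb P\big(B(r^{5/4}/\lambda)\not\subset Q(0,r)\big)&\le Ce^{-c\lambda^{2/3}},\\
\mathbb P\big(|B(r)|\le r^{8/5}/\lambda\big)&\le Ce^{-c\lambda^{1/9}}.
\end{aligned} \tag{7}
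$$

Set $N=R^{5/4}$. Divide positions by $R$, tree distances by $N$, and counting measure by $R^2$. As $R\to\infty$, the result converges in law to a locally compact measured real tree with a continuous map into the plane. The convergence is in the local Gromov–Hausdorff–Prokhorov sense, including positions (Theorem 1.1 and Remark 1.2 of Ref. [13]). By Theorem 1.3 of Ref. [12], the limit almost surely has these properties:

- It has one end, and every ball has positive measure.
- No point has degree above three, and no position has more than three preimages.
- On the points that are not leaves, the map into the plane is a homeomorphism onto its image.

We need a lattice form of these results. For every $a,\varepsilon>0$ there is $b>0$ such that, for all large $R$, the following hold with probability at least $1-\varepsilon$. They apply within $Q(0,3R)$, to both the tree and its dual.

- **(T1)** All pairs satisfy $d(x,y)\le N/b$. If $|x|\le bR$, then $d(0,x)\le aN$.
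- **(T2)** If $d(x,y)\le bN$, then $|x-y|\le aR$.
- **(T3)** Each tree ball of radius $aN$ has at least $bR^2$ sites.
- **(T4)** At most three edge-disjoint branches of length $aN$ leave a path of length at most $bN$.
- **(T5)** If two edge-disjoint paths of length $aN$ start at $w$, and $|x-w|\le bR$, then $d(x,w)\le aN$.
- **(T6)** Among four sites in a square of half-width $bR$, some two are within tree distance $aN$.

Property (T1) follows from equation 7. Suppose another property failed with probability bounded below along sequences $R_k\to\infty$ and $b_k\to0$. Couple the trees so that they converge almost surely. By (T1), with positive probability the failure occurs infinitely often within a bounded rescaled tree ball. The offending sites then converge along a subsequence.

For (T2), the limit would be one point with two positions. For (T3), it would be a ball of zero measure. For (T4), it would be a point of degree at least four, and for (T6), a position with four preimages. For (T5), it would be a non-leaf $w$ and a point $x\ne w$ at the same position. Points approaching $x$ along the arc from $w$ would then approach $w$ in the plane but not in the tree. Each case contradicts the properties above.

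These statements transfer to a finite pile. If $Q(z,2r)\subset\Lambda$ and an event $\mathcal A$ depends only on edges in $Q(z,r)$, then

$$
\mathbb P\big(\mathcal A\mid\text{edges outside }Q(z,2r)\big)\asymp\mathbb P_{\mathbb Z^2}(\mathcal A), \tag{8}
$$

with absolute constants. This is proved in the appendix.

We now fix the scales. Take $\varepsilon$ small in terms of the constants in equation 8. Put $a_0=1/10$. For $j=0,\dots,8$, choose $a_{j+1}$ so that (T1)–(T6) hold with

$$
a=a_j/100,\qquad b=100a_{j+1}\le a,
$$

except with probability $\varepsilon/9$. Call the tree *regular* if they hold for all nine choices. Let $\theta>0$ be sufficiently small in terms of $a_9$. For small $\omega_0$ we can choose a large integer $R$ with

$$
\theta/2\le\omega N\le\theta. \tag{9}
$$

Thus $R\asymp\xi$. Write $Q_z=Q(z,2R)$.

### B. Fluctuations from edge exchanges

Adding an absent edge $f$ to a tree creates a cycle $\Gamma(f)$. Removing another edge $g$ of that cycle gives a new tree. We call this an *exchange*.

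Counting exchanges gives lower bounds on variances. Let $X$ be a complex function on a finite set with the uniform measure. Suppose we have a collection of ordered pairs with three properties:

- The two values of $X$ in each pair differ by at least $\eta$.
- Every element of a subset $\Omega_0$ is the first entry of at least $k$ pairs.
- No element occurs in more than $k'$ pairs.

Summing $|X-X'|^2\le2|X-\mathbb EX|^2+2|X'-\mathbb EX|^2$ over the pairs gives

$$
\operatorname{Var}X\ge\frac{\eta^2k}{2k'}\,\mathbb P(\Omega_0). \tag{10}
$$

### C. The length of every crossing path can be changed

Let $\gamma$ be a path of $\mathcal T\cap Q_z$ that has both ends on the boundary of $Q_z$ and meets $Q(z,R/2)$. Let $U$ be the component of $\mathcal T\cap Q_z$ containing it. Call $z$ *good* if every such $\gamma$ satisfies two conditions.

- **(G1)** Every path in $U$ has at most $N/\theta$ edges. Each tree edge of $U$ lies on $\Gamma(f)$ for at most $N/\theta$ absent edges $f$ with both ends in $U$.
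- **(G2)** At least $\theta N^2$ exchanges within $U$, with $g\in\gamma$, change the distance between the ends of $\gamma$ by at least $\theta N$.

This event depends only on the edges in $Q_z$. *We claim that the origin is good whenever the tree on $\mathbb Z^2$ is regular.*

The first half of (G1) follows from (T1). For the second half, note that the dual tree can leave the interior of $\Gamma(f)$ only across $f$. If $g\in\Gamma(f)$, then $f$ lies on the dual path to infinity from one of the two faces beside $g$. That path stays in $Q_0$ until it crosses $f$, so (T1) for the dual bounds the number of possible $f$.

For (G2), we shall find three detours whose length changes cannot all be small. In the rest of this subsection, positions are in units of $R$ and tree lengths in units of $N$.

*Cutting the tree in three.* Choose $p\in\gamma$ with $|p|\le1/2$. By (T2), $\gamma$ continues for length at least $a_1$ in both directions from each of its sites with $|w|\le1$. By (T5) and (T2), every site within distance $a_2$ of $p$ is joined to $p$ by a path staying within $a_0$ of $p$. Such a site belongs to $U$ and attaches to $\gamma$ at a site with $|w|\le1$.

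Starting at $p$, take two consecutive disjoint stretches of $\gamma$, each of length $a_4$. The continuations of $\gamma$ supply two long branches from their union. By (T4), one of the stretches therefore has no side branch of length $a_3$. Delete the edges of $\gamma$ just before and after that stretch. The whole tree splits into connected sets $A_1,A_2,A_3$, in order along $\gamma$. By (T2), $A_2$ lies within $a_2/100$ of $p$.

Both $A_1$ and $A_3$ meet the square contour at distance $1/2$ from $p$, and $A_2$ does not. Some edge of this contour therefore joins $A_1$ to $A_3$, and the three sets are pairwise adjacent. Contracting each set gives a planar triangle with multiple edges. Consequently the edges between $A_i$ and $A_j$ form a dual path $I_{ij}$, and the three paths share their two end faces. Let $q$ be one of these faces. It has corners $x_i\in A_i$ for $i=1,2,3$.

*Separating the attachment points.* Let $x_i$ attach to $\gamma$ at arc position $u_i$, by a branch of length $d_i$. Then $u_1<u_2<u_3$ and $d(x_1,x_3)\ge a_4$. If $\gamma$ came within $a_5$ of $q$, (T5) would give $d(x_1,x_3)\le a_4/50$. Hence it does not, and (T2) gives

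$$
d_i\ge a_6.
$$

Four long branches leave the arc between $u_i$ and $u_j$: the two just described and the two continuations of $\gamma$. By (T4),

$$
u_j-u_i\ge a_7\qquad(i<j).
$$

*Counting detours.* By (T6), each site within $a_8$ of $q$ is within tree distance $a_7/100$ of some $x_i$. That site lies in $A_i$ and attaches to $\gamma$ at $u_i$.

All three interfaces leave this neighborhood of $q$. Indeed, $I_{12}$ and $I_{23}$ contain the deleted edges of $\gamma$, and $I_{13}$ reaches the contour. Before leaving, each interface follows the dual tree. By (T2), it crosses at least $a_9N$ absent edges there.

Add one of these edges $f\in I_{ij}$, and remove any edge of $\gamma$ between $u_i$ and $u_j$. Up to an error of at most $a_7/50+1/N$, the length of $\gamma$ changes by

$$
\Delta_{ij}=d_i+d_j-(u_j-u_i).
$$

The three changes satisfy

$$
\Delta_{12}+\Delta_{23}-\Delta_{13}=2d_2\ge2a_6. \tag{11}
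$$

Thus some $|\Delta_{ij}|$ is at least $2a_6/3$. The corresponding interface supplies at least $a_7a_9N^2$ exchanges, which proves (G2).

### D. Coherence decays exponentially with distance

Tile the lattice by $R\times R$ cells centered at $z\in R\mathbb Z^2$. Call a cell *interior* if $Q(z,4R)\subset\Lambda$.

Fix $x,y$. When $x\sim y$, let $m$ be the site where their routes merge. Let $Z$ be the set of centers of good interior cells that are visited by the tree path from $x$ to $y$ and whose squares $Q_z$ contain none of $x,y,m$.

*Each good cell reduces coherence.* Take a family $\mathcal K$ of interior centers with disjoint squares $Q_z$. Reveal all edges outside these squares. Inside each square, reveal only the vertex sets $U$ of the components of $\mathcal T\cap Q_z$. Call this information $\mathcal G$.

Any choice of spanning trees on the sets $U$ completes the revealed edges to a spanning tree with the same $\mathcal G$. Given $\mathcal G$, these small trees are therefore independent and uniform. Moreover, $\mathcal G$ determines every set $W_e$, and the entry and exit sites of each route in each $U$. Hence $h(x)-h(y)$ is a constant plus a sum of independent terms, one for each $U$.

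Suppose exactly one of the two routes crosses $U$, along a path $\gamma$. Apply equation 10 to $X=e^{i\omega|\gamma|}$. Let $\Omega_0$ consist of the spanning trees of $U$ satisfying (G1) and (G2), and use the exchanges in (G2) as the pairs. Each exchange changes $|\gamma|$ by between $\theta N$ and $2N/\theta$. By equation 9, we may take $\eta=\theta^2/\pi$ and $k=\theta N^2$.

A tree is the first entry of at most $(N/\theta)^2$ pairs. Suppose it is a second entry. The added edge $f$ lies on its entry-to-exit path, which has at most $2N/\theta+1$ edges. Given $f$, the removed edge $g$ crosses the cut obtained by deleting $f$. This is also the cut obtained by deleting $g$ from the original tree, so (G1) leaves at most $N/\theta$ choices. Thus $k'\le CN^2$.

Since $\operatorname{Var}X=1-|\mathbb EX|^2$, there is a constant $\rho<1$ such that

$$
|\mathbb E[X\mid\mathcal G]|\le1-(1-\rho)\mathbb P(\Omega_0\mid\mathcal G)=\mathbb E[\rho^{\mathbf 1_{\Omega_0}}\mid\mathcal G].
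$$

Each $z\in Z\cap\mathcal K$ supplies a component whose tree lies in $\Omega_0$. Only one route crosses it, because a component that meets both routes and the path from $x$ to $y$ must contain $m$. Multiplying over the independent components gives, on $x\sim y$,

$$
\big|\mathbb E[e^{i\omega(h(x)-h(y))}\mid\mathcal G]\big|\le\mathbb E[\rho^{|Z\cap\mathcal K|}\mid\mathcal G].
$$

Now choose $\mathcal K$ at random, independently of the tree. Mark interior centers independently with probability $1/2$, and keep a marked center if there is no other mark within $4R$. Each is kept with probability at least $2^{-81}$, and centers more than $8R$ apart are kept independently. The average of $\rho^{|Z\cap\mathcal K|}$ over $\mathcal K$ is therefore at most $e^{-c|Z|}$. For any set $J$ of sizes,

$$
\big|\mathbb E[e^{i\omega(h(x)-h(y))};\,x\sim y,\ S(x)\in J]\big|
\le\mathbb E[e^{-c|Z|};\,x\sim y,\ S(x)\in J]. \tag{12}
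$$

*There are many good cells.* Put $n=\lfloor|x-y|/2R\rfloor$. One of the sites $v\in\{x,y\}$ is at distance at least $nR$ from $m$. Its route visits at least $n$ cells before merging, and the first $n$ form a connected set. Define two exceptional events:

- $\mathcal B_v$: some connected set of $n$ cells containing the cell of $v$ has at least $n/4$ interior cells that are not good.
- $\mathcal B'_v$: at least $n/4$ of the first $n$ cells on the route of $v$ are not interior.

By section III C and equation 8, an interior center fails to be good with probability at most $C\varepsilon$, whatever happens outside $Q(z,4R)$. Among $n/4$ centers, at least $n/196$ are mutually at least $7R$ apart. There are at most $C^n$ choices of a connected set and a subset of it. These constants are absolute, so for small $\varepsilon$,

$$
\mathbb P(\mathcal B_v)\le C^n(C\varepsilon)^{n/196}\le e^{-n}.
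$$

The route of $v$ lies in the trace of a random walk stopped at the sink. From a non-interior cell, the walk has probability at least $c$ of being absorbed before moving a distance $10R$. It visits a bounded number of cells during each such attempt. Hence $\mathbb P(\mathcal B'_v)\le Ce^{-cn}$.

Outside these exceptional events, $|Z|\ge n/2-C$. Applying the Cauchy–Schwarz inequality to equation 12 gives

$$
\big|\mathbb E[e^{i\omega(h(x)-h(y))};\,x\sim y,\ S(x)\in J]\big|
\le C\,\mathbb P(S(x)\in J)^{1/2}e^{-c|x-y|/R}. \tag{13}
$$

Allowing all sizes proves equation 3. Summing over $x$ and $y$ gives

$$
\sum_e\mathbb E\big[|F_e|^2;\,|W_e|\in J\big]\le CR^2\sum_x\mathbb P(S(x)\in J)^{1/2}. \tag{14}
$$

### E. Dead ends produce independent noise

We must still exclude cancellation between nearby topplings. Let the *central face* of $Q_z$ be the face with lower left corner $z$. Call $z$ *rich* if at least $\theta N$ absent edges $f$ have cycles with the following properties.

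- **(R1)** The cycle lies in $Q(z,R)$, surrounds the central face, and has length $\ell\in[\theta N,N/\theta]$. Every dual-tree path inside it has at most $N/\theta$ edges.
- **(R2)** Except at one vertex, called the *top*, all branches attached to the cycle stay in $Q(z,R)$ and have length at most $N/\theta$.
- **(R3)** Numbering the vertices clockwise from the top, at least $\theta R^2$ sites hang from positions between $\ell/8$ and $3\ell/8$.

This event also depends only on edges in $Q_z$. *We claim that the origin is rich whenever the tree on $\mathbb Z^2$ is regular.*

Follow the dual path from the central face to infinity. Between first reaching distance $a_4R/2$ and first reaching $a_4R$, it crosses at least $a_5N$ absent edges $f$, by (T2). Each $\Gamma(f)$ surrounds the central face and passes through $f$, so (T2) gives $\ell\ge a_5N$. By (T1) and (T2), the cycle stays within $a_2R$ of the origin. The upper bounds on lengths in (R1) and (R2) follow from (T1).

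Let the top be the vertex through which the cycle connects to infinity. Every other vertex is cut off from infinity by a tree edge $g$ of the cycle. The dual path between the two faces beside $g$, closed across $g$, encloses the part cut off. By (T1) and (T2) for the dual, this path stays in $Q(0,R/2)$. This proves (R2). Property (T3), applied to the ball of radius $\ell/9$ about position $\ell/4$, proves (R3).

Return to the finite pile, and take the squares $Q_z$ with interior centers in $5R\mathbb Z^2$. Reveal the routes of all sites outside the interiors of these squares. Also reveal which set $W_e$ contains each site. The remaining forests in different squares are independent, and each is uniform among the forests compatible with the revealed information.

Let $X_z$ be the sum of $e^{i\omega h(x)}$ over sites $x\sim z$ in $Q_z$ that lie on no revealed route. It depends only on the forest in $Q_z$.

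Suppose $z$ is rich. Add one of its edges $f$ and remove an edge $g$ of $\Gamma(f)$. By (R2), this preserves the revealed information. Since $z$ lies on or inside the cycle, the cycle belongs to the avalanche containing $z$. Write $X_z(g)$ for the new value of $X_z$.

Let $h_0$ be the toppling time of the top. A site hanging at depth $d_x$ from position $s_x$ topples at time $h_0+s_x+d_x$ if $s_x$ precedes $g$. Otherwise it topples at $h_0+\ell-s_x+d_x$. For $g$ in the arc $[0,\ell/8]$ and $g'$ in the arc $[3\ell/8,7\ell/16]$, it follows that

$$
X_z(g)-X_z(g')=2i\,e^{i\omega(h_0+\ell/2)}\sum_{x:\ g<s_x<g'}e^{i\omega d_x}\sin\big[\omega(\ell/2-s_x)\big]. \tag{15}
$$

By equation 9, $0\le\omega d_x\le1$, and the argument of the sine lies in $[\theta^2/32,1/2]$. Every term of the sum has real part at least $c$. By (R3), the difference in equation 15 has modulus at least $cR^2$.

By the triangle inequality, in at least one of the two arcs *every* choice of removed edge changes the original $X_z$ by at least $cR^2/2$. A rich forest is thus the first entry of at least $cN^2$ such exchanges.

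No forest occurs in more than $CN^2$ of these pairs. To see this, fix a simple dual path for that forest from the central face to the outside of $Q_z$. Whether the forest is the first or second entry, this path must leave the cycle across the cycle's only absent edge. By (R1), it does so within $N/\theta+1$ steps. That edge determines the cycle, which leaves at most $N/\theta$ choices for the other edge.

Equation 10 now bounds the conditional variance of $X_z$ below by $cR^4$ times the conditional probability that $z$ is rich. Conditional variances add over the squares, so

$$
\sum_e\mathbb E\big[|F_e|^2;\,|W_e|\in J\big]\ge cR^4\sum_z\mathbb P\big(z\text{ is rich},\ S(z)\in J\big). \tag{16}
$$

By equation 8, each $z$ is rich with probability at least $1-C\varepsilon\ge7/8$.

### F. The total spectrum and its amplitude

Allow all sizes in equations 14 and 16. For $L\ge K\xi$ with $K$ large, the sum in equation 16 has at least $cL^2/R^2$ terms. Both bounds are then of order $L^2R^2$. Equation 2 gives

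$$
E(\omega)\asymp LR^2\asymp\langle S\rangle\,\omega^{-8/5},
$$

which is equation 4.

Now fix $\omega$ and let $L\to\infty$. On $\mathbb Z^2$, define $h(0)-h(y)$ by measuring both routes to their merging point. Local convergence to a one-ended tree shows that $\Phi(x,x+y)$ converges as the distance from $x$ to the boundary grows. Equation 3 permits dominated convergence, so

$$
\lim_{L\to\infty}\frac{E(\omega)}{\langle S\rangle}=\sum_{y\in\mathbb Z^2}\mathbb E_{\mathbb Z^2}\,e^{i\omega(h(0)-h(y))}. \tag{17}
$$

Multiply by $\omega^{8/5}=\xi^{-2}$. Insert a factor $\psi(y/\xi)$, where $0\le\psi\le1$ is continuous, compactly supported, and equal to one on $[-M,M]^2$. By equation 3, the error is at most $Ce^{-cM}$, uniformly in $\omega$.

The truncated expression is the mean of a bounded integral over the tree rescaled by $\xi$. By (T1), up to an event of arbitrarily small probability, that integral involves only a fixed rescaled tree ball. On this ball, the phase is the rescaled value of $d(0,w)-d(y,w)$, with $w$ far along the route of the origin. The limit tree is locally compact and has one end, so all sufficiently distant $w$ give the same limiting phase.

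The convergence stated in section III A therefore shows that the truncated expression has a limit as $\omega\to0$. Letting $M\to\infty$ proves equation 6. Equation 4 gives $0<\mathcal P_0<\infty$.

### G. The energy is proportional to the avalanche size

Let $\delta(x)$ be the distance from $x$ to the sink. By the last two lines of equation 7, the component of $x$ within $Q(x,r)$ has at least $\lambda^{-13/5}r^2$ sites, except with probability $Ce^{-c\lambda^{1/9}}$. Taking $r\asymp\delta(x)$ and using equation 8, we obtain

$$
\mathbb P(S(x)\le s)\le C\big(s/\delta(x)^2\big)^4,\qquad
\sum_x\mathbb P(S(x)\le s)^{1/2}\le CL\sqrt s. \tag{18}
$$

The number of sink edges with $|W_e|\ge s$ is $\sum_x\mathbf 1_{\{S(x)\ge s\}}/S(x)$. Splitting into dyadic size ranges bounds its mean by $CL/\sqrt s$.

Put $J=[s,Ks]$, and consider the centers $z\in5R\mathbb Z^2$ in the strip $M\sqrt s\le\delta(z)\le2M\sqrt s$. There are of order $LM\sqrt s/R^2$ of them. If $S(z)\notin J$, one of three things happens.

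1. $S(z)<s$. This has probability at most $CM^{-8}$.
2. The route of $z$ ends more than $M^2\sqrt s$ away. The gambler's ruin estimate bounds this probability by $C/M$.
3. The site $z$ is within $M^2\sqrt s$ of a sink edge with $|W_e|>Ks$. On average there are at most $CL/\sqrt{Ks}$ such edges, so the expected fraction of centers affected is at most $CM^2/\sqrt K$.

Choose $M$ large and then $K$ large. On average, at least half of the centers are then rich and have $S(z)\in J$. Equations 14, 16 and 18 give

$$
\sum_e\mathbb E\big[|F_e|^2;\,|W_e|\in J\big]\asymp L\sqrt s\,R^2. \tag{19}
$$

The same three estimates, applied to all sites in the strip, give $\sum_x\mathbb P(S(x)\in J)\ge cL\sqrt s$. Hence

$$
\sum_e\mathbb P(|W_e|\in J)\asymp L/\sqrt s,
$$

in agreement with $\tau=3/2$. Dividing equation 19 by this quantity proves equation 5.

## IV. How universal is the exponent 8/5?

The relation of Ref. [1] predicts that $\alpha$ does not depend on $\tau$. Waves provide a test, since they have $\tau=1$. Let $E_o(\omega)$ be the mean energy summed over the waves caused by one grain added at $o$. We shall show that

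$$
E_o(\omega)\asymp\langle S\rangle_o\,\omega^{-8/5}
\qquad\text{if }\ \omega\le\omega_0,\quad\delta(o)\ge L/4,\quad L/\log L\ge K\xi. \tag{20}
$$

Add an extra edge from $o$ to the sink. The configurations just before the waves correspond one-to-one to the recurrent configurations of the enlarged graph with four grains at $o$ [5,8]. The map of section II turns these into spanning forests rooted at $o$ and the sink. The wave is the component $W$ of $o$, and toppling times are distances from $o$.

Let $G$ be the inverse of the Dirichlet Laplacian on $\Lambda$. The number of these forests divided by the number of spanning trees is $G(o,o)\le C\log L$. For the uniform forest,

$$
E_o(\omega)=G(o,o)\,\mathbb E\Big|\sum_{x\in W}e^{i\omega h(x)}\Big|^2,\qquad
\mathbb P(x\in W)=\frac{G(o,x)}{G(o,o)}.
$$

In particular, $\langle S\rangle_o=\sum_xG(o,x)\asymp L^2$.

One more estimate is needed. If $Q(v,8r)\subset\Lambda\setminus\{o\}$, then

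$$
\mathbb P\big(v\in W\mid\text{edges in }Q(v,r)\big)\asymp\mathbb P(v\in W). \tag{21}
$$

Both probabilities are voltages at $v$, with $o$ held at one and the sink at zero. The conditional one belongs to the network with the revealed edges contracted or deleted. By Harnack's inequality, each voltage varies by a bounded factor on the boundary of $Q(v,2r)$. The maximum principle extends this to the whole square.

Each voltage sends zero net current out of that square. If their difference had one strict sign on its boundary, the difference would send a nonzero current to $o$ and the sink. The ranges of the two voltages therefore overlap, which proves equation 21.

Sections III D and III E apply to the forest after discarding the bounded number of cells with $o\in Q(z,4R)$. For the lower bound, use the centers with $Q(z,16R)\subset\Lambda\setminus\{o\}$. Equations 16 and 21 give

$$
E_o(\omega)\ge cR^4G(o,o)\sum_z\mathbb P(z\text{ is rich},\ z\in W)
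\ge cR^4\sum_zG(o,z)\ge cR^2L^2.
$$

For the upper bound, section III D bounds the contribution of a pair $x,y$ by $G(o,o)$ times

$$
Ce^{-cn}\,\mathbb P(x\in W)+\sum_{v\in\{x,y\}}\mathbb P\big(v\in W,\ \mathcal B_v\cup\mathcal B'_v\big).
$$

Put $r=(n+3)R$. If $Q(v,8r)\subset\Lambda\setminus\{o\}$, then $\mathcal B'_v$ cannot occur for $n\ge1$, and $\mathcal B_v$ depends only on edges in $Q(v,r)$. Equation 21 bounds the corresponding term by $Ce^{-cn}\mathbb P(v\in W)$.

There are at most $CLr$ other sites $v$, and for these we use the bound $Ce^{-cn}$. Each site has at most $C(n+1)R^2$ partners with a given $n$. Summing gives

$$
E_o(\omega)\le CR^2L^2+CR^3L\log L\le CR^2L^2.
$$

This proves equation 20.

## V. Discussion

The closest earlier work is that of Kuntz and Sethna [1], to whom the exponent relation and its explanation by local coherence are due. Equation 3 proves their locality hypothesis for the sandpile, and equation 5 proves the linear dependence on size that they inferred from it. Their Ising simulations suggested an oscillating $1/r$ tail whose sum converges only conditionally. In the sandpile the sum converges absolutely, with an exponential cutoff.

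Lieneweg and Grosse-Nobis [14] obtained $\alpha=(3-\tau)/\sigma\nu z$. Jensen, Christensen and Fogedby [15] and Kertész and Kiss [16] argued for $\alpha=2$ in sandpiles. Equations 4 and 20 exclude both values for the models of Table I.

Laurson *et al.* [2] applied the argument of Ref. [1] to sandpiles and tested it by simulation. Reference [17] is a more recent study of sandpile activity noise. The measured value $1.59\pm0.05$ agrees with $8/5$, although it refers to bulk driving with overlapping waves.

Exact results for the spectrum were available for branching processes, as in the appendix of Ref. [1]. Fourier bounds for profiles of the corresponding random trees appear in Ref. [18]. Rigorous work on lattice sandpiles has addressed avalanche sizes, radii and finiteness [8,19–21]. These quantities do not determine the cancellations in equation 2.

The spanning tree exponent $5/4$ was proved by Kenyon [22], and the topological facts in section III A go back to Schramm [23] and to Aizenman *et al.* [24]. Comparisons of boundary conditions related to equation 8 appear in Refs. [25,26]. Bounding a characteristic function by conditioning to create independent blocks is a classical method for local limit theorems [27]. The three detours in equation 11 form a Wheatstone bridge, the obstruction to series-parallel structure identified by Duffin [28]. The new steps are finding such a bridge on every crossing path and obtaining the matching lower bound from dead ends.

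The proof has limits. It does not cover bulk avalanches whose waves overlap in time, because their toppling times are not described by a single uniform forest. It does not cover the random-field Ising or Manna models, where the relation remains a conjecture supported by simulation. Finally, we have shown that $\mathcal P_0$ exists but have not computed it.

## Appendix: Changing the boundary conditions

We prove equation 8. Let $H$ be a finite connected graph obtained from $Q(0,2r)$ by attaching any graph to its boundary, or by identifying boundary sites. It is enough to show that all such graphs give comparable probabilities to each edge configuration in $Q(0,r)$. The law on $\mathbb Z^2$ is a limit of these laws.

Let $\partial$ be the boundary of $Q(0,r)$. Remove the edges of that square and its interior sites from $H$. For a function $u$ on $\partial$, let $\mathcal N_H(u)$ be the least Dirichlet energy of an extension to the remaining graph. Work with functions that vanish at one fixed site of $\partial$. Then

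$$
\mathcal N_{\rm f}\le\mathcal N_H\le\mathcal N_{\rm w},
$$

where the two extremes have a free outer boundary and an outer boundary wired into one vertex.

An admissible configuration in $Q(0,r)$ is a forest in which every site connects to $\partial$. It induces a partition $\pi$ of $\partial$. By the matrix-tree theorem and a Schur complement, its number of completions to a spanning tree of $H$ is

$$
C_H\det\big(\mathcal N_H|_{V_\pi}\big).
$$

Here $C_H$ does not depend on the configuration. The space $V_\pi$ consists of functions constant on the blocks of $\pi$, with block indicators as its basis.

All eigenvalues of $\mathcal N_{\rm w}$ relative to $\mathcal N_{\rm f}$ are at least one. Eigenvalue interlacing therefore gives

$$
1\le\frac{\det(\mathcal N_H|_{V_\pi})}{\det(\mathcal N_{\rm f}|_{V_\pi})}\le D,\qquad
D=\frac{\det\mathcal N_{\rm w}}{\det\mathcal N_{\rm f}}.
$$

After normalization, the probabilities for $H$ and for the free square differ by a factor of at most $D$. It remains to bound $D$ independently of $r$.

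Choose a basis orthonormal for $\mathcal N_{\rm f}$, and let $u_k$ be its harmonic extensions to the annulus with free outer boundary. Write $\mathcal E$ for Dirichlet energy in the annulus. Fix a site $v_0$ on the outer boundary. Let $0\le\chi\le1$ vanish on $Q(0,3r/2)$, equal one on the outer boundary, and have gradient at most $C/r$. Put

$$
w_k=\chi\,\big(u_k-u_k(v_0)\big).
$$

Then $u_k-w_k$ is constant on the outer boundary. Since $w_k$ vanishes on $\partial$, it is orthogonal to $u_k$ in energy. Thus

$$
\log D\le\sum_k\big(\mathcal N_{\rm w}(u_k)-1\big)\le\sum_k\mathcal E(w_k). \tag{A1}
$$

Any linear combination $u$ of the $u_k$ extends harmonically across the free boundary by even reflection. Its lattice derivatives are also harmonic. For an edge $g$ outside $Q(0,5r/4)$, the mean value inequality gives $|\nabla_gu|^2\le Cr^{-2}\mathcal E(u)$. This bounds the norm of the linear functional $\nabla_g$, so

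$$
\sum_k|\nabla_gu_k|^2\le Cr^{-2}.
$$

The triangle inequality along a path of length at most $Cr$ now gives $\sum_k|u_k(v)-u_k(v_0)|^2\le C$ on and next to the support of $\chi$. Each edge therefore contributes at most $Cr^{-2}$ to the last sum in equation A1. There are at most $Cr^2$ edges, so $\log D\le C$.
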